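# The exact growth of cumulants for sums of weakly dependent and strongly mixing random variables

Claude

*Autonomous unpublished manuscript*

The largest possible size of the $k$th cumulant of a sum of $n$ dependent random variables is determined up to a factor $C^k$. Sequences and random fields with exponential or stretched exponential decay of dependence are treated, under a condition on covariances of products and under strong mixing. For bounded, geometrically strongly mixing sequences, the answer is $n(k!)^{3/2}$, and the exponent $3/2$ is attained by a single stationary sequence. If only covariances of products decay geometrically, the answer is $n(k!)^{3/2}(\log k)^{k/2}$; the earlier bound for this class was $n(k!)^3$. The upper bounds are obtained from a truncated generating function of block sums and from a moment inequality based on shifted dyadic tilings. As a consequence, the Bernstein-type inequality of Doukhan and Neumann is improved.

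## 1. Introduction

Many quantitative limit theorems for dependent data are proved by estimating cumulants. Let $S$ be a sum of $n$ centered random variables and let $\Gamma_k(S)$ be its $k$th cumulant. If the variance is of order $n$, an estimate

$$|\Gamma_k(S)|\le n\,C^k(k!)^{1+\gamma},\qquad k\ge2, \tag{1.1}$$

yields exponential inequalities, moderate deviation principles and normal approximations with Cramér corrections. The strength of these conclusions is governed by $\gamma$. For instance, the last of them extends to about $n^{1/(2+4\gamma)}$ standard deviations. Accounts of the method are given by Saulis and Statulevičius (1991) and Döring, Jansen and Schubert (2022).

For bounded variables that are independent or finitely dependent, (1.1) holds with $\gamma=0$; see Heinrich (1990) for random fields. Under mixing conditions, cumulants were estimated by Zhurbenko (1972), Bulinski (1975) and Saulis and Statulevičius (1991), Chapter 4. Gorchakov (1995) treated multi-indexed sums. In the weak dependence framework of Doukhan and Louhichi (1999), Kallabis and Neumann (2006) obtained $1+\gamma=3$ for bounded sequences with geometric decay. Doukhan and Neumann (2007) obtained $1+\gamma=\mu+\nu+2$ when dependence decays like $\exp(-ar^{1/\mu})$ and the $L^q$-norms of the summands grow like $q^\nu$. Related estimates for point processes are due to Eichelsbacher, Raič and Schreiber (2015) and Fenzl (2019). To our knowledge, the correct exponent has remained unknown even for bounded, geometrically strongly mixing sequences, where we know of no bound with $1+\gamma<2$.

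Here we find the correct exponent in every dimension $d$ and for all $\mu>0$ and $\nu\ge0$. Under strong mixing, it is

$$1+\gamma=\max\{1+d\mu/2,\ d\mu+\nu\}. \tag{1.2}$$

Under the covariance condition of Doukhan and Neumann, the same formula holds up to a logarithmic factor, which we identify and show to be necessary.

The second term in (1.2) comes from rare stretches on which all summands are large. The first has a different origin. Up to a factor $C^k$, the $k$th cumulant does not notice decay of dependence at distances below $k^\mu$. A block of this side length has fluctuations of size $k^{d\mu/2}$, and $k$ adjacent blocks can be linked so that all their fluctuations enter the cumulant.

The usual approach bounds each joint cumulant separately by cutting its index set at the largest gap. We first collect all joint cumulants that involve the same set of blocks. Their sum is then estimated through a generating function truncated at degree $k$, by an induction on ratios of partition functions in the manner of Dobrushin (1996). At most $k$ blocks are involved at a time, so approximate independence with an error exponentially small in $k$ is sufficient.

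Section 2 introduces the two dependence conditions. The upper bounds are stated in Section 3 and the matching lower bounds in Section 4. Section 5 draws consequences for tail probabilities. A moment inequality is established in Section 6, and all remaining proofs are collected in Section 7.

## 2. Dependence conditions and examples

Let $(X_t)_{t\in\mathbb Z^d}$ be centered real random variables with moments of all orders. Stationarity is not assumed. Distances in $\mathbb Z^d$ refer to the maximum norm. For a finite set $A\subset\mathbb Z^d$, we put $S_A=\sum_{t\in A}X_t$. Throughout, $V$ is a finite set with $n=|V|\ge1$ elements.

We fix $a>0$, $\mu>0$, $\nu\ge0$ and $M>0$, and write

$$\rho(r)=\exp(-ar^{1/\mu}),\qquad \kappa=d\mu+\nu .$$

Positive constants $c$ and $C$ may change from line to line. They depend only on $d,a,\mu,\nu$ and, under (A1′) below, on $K$ and $w$.

### 2.1. Covariances of products

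Our first condition involves only mixed moments.

**(A1)** For all $u,v\ge1$ and all sites $s_1,\dots,s_u,t_1,\dots,t_v$, not necessarily distinct,

$$|\operatorname{cov}(X_{s_1}\cdots X_{s_u},\,X_{t_1}\cdots X_{t_v})|\le (Mq^\nu)^q\rho(r), \tag{2.1}$$

where $q=u+v$ and $r=\min_{i,j}|s_i-t_j|$.

### 2.2. Strong mixing

For $A,B\subset\mathbb Z^d$, let $\alpha(A,B)$ be the supremum of $|P(F\cap G)-P(F)P(G)|$ over $F\in\sigma(X_t,t\in A)$ and $G\in\sigma(X_t,t\in B)$. Fix $K,w\ge1$.

**(A1′)** We have $\|X_t\|_q\le Mq^\nu$ for all $t$ and all $q\in\mathbb N$. If $d=1$, then

$$\alpha(r):=\sup_s\alpha\big((-\infty,s],[s+r,\infty)\big)\le K\rho(r),\qquad r\ge1.$$

If $d\ge2$, then $\alpha(A,B)\le K(|A|+|B|)^w\rho(\operatorname{dist}(A,B))$ for all disjoint, finite, nonempty sets $A$ and $B$.

**Lemma 2.1.** (i) *Let $d=1$ and suppose that (2.1) holds whenever $s_1\le\dots\le s_u\le t_1\le\dots\le t_v$. Then* (A1) *holds with $CM$ in place of $M$.*

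(ii) (A1′) *implies* (A1) *with $CM$ and $a/2$ in place of $M$ and $a$.*

Part (i) shows that (A1) covers the setting of Doukhan and Neumann (2007). Their coefficients $\rho_0(r)$ satisfy $\sum_r(r+1)^j\rho_0(r)\le L_1L_2^j(j!)^\mu$ for all $j\ge0$. The choice $j=\lfloor((r+1)/(eL_2))^{1/\mu}\rfloor$ gives $\rho_0(r)\le L_1e^{-j}$, which is a decay of the form required here. Their additional polynomial factors in $u$ and $v$ can be absorbed in $M^q$.

### 2.3. Functions of independent innovations

Let the $X_t$ be functions of independent variables $(e_s)_{s\in\mathbb Z^d}$ and put $X_t^{(j)}=\mathrm E(X_t\mid e_s,|s-t|\le j)$. Suppose that $\|X_t\|_q\le Mq^\nu$ and $\|X_t-X_t^{(j)}\|_2\le M\rho(j)$.

For $r\ge1$, replace each factor in (2.1) by its approximation with $j=\lceil r/2\rceil-1$. The two products become independent and, by Hölder's inequality, the covariance changes by at most $2q(M(2q)^\nu)^q\rho(j)$. The case $r=0$ follows from Hölder's inequality directly. Thus (A1) holds with adjusted $M$ and $a$.

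In particular, centered Lipschitz functions of stable autoregressions with bounded innovations satisfy (A1) with $\mu=1$ and $\nu=0$. Such processes need not be strongly mixing (Andrews (1984)).

## 3. Upper bounds for the cumulants

For $k\ge2$, define

$$\Lambda_k=k^{1+d\mu/2}(\log k)^{d\mu/2}+k^{\kappa},\qquad \Lambda_k'=k^{1+d\mu/2}+k^{\kappa}.$$

**Theorem 3.1.** *Let $k\ge2$ and let $V\subset\mathbb Z^d$ be any set of $n$ sites.*

(i) *Under* (A1), $\;|\Gamma_k(S_V)|\le n\,(CM\Lambda_k)^k$.

(ii) *Under* (A1′), $\;|\Gamma_k(S_V)|\le n\,(CM\Lambda_k')^k$.

No relation between $k$ and $n$ is required. Since $k!\le k^k\le e^kk!$, part (ii) is (1.1) with the exponent (1.2). For bounded sequences with geometric decay, that is, for $d=\mu=1$ and $\nu=0$, the two bounds read

$$n(CM)^k(k!)^{3/2}(\log k)^{k/2}\qquad\text{and}\qquad n(CM)^k(k!)^{3/2}.$$

## 4. Sharpness of the bounds

Only the constant $C$ in Theorem 3.1 can be improved.

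**Theorem 4.1.** *Fix any values of the parameters in Section 2. Let $k\ge2$ and let $V$ be a cube with side length at least $Ck(k\log k)^\mu$.*

(i) *There is a field satisfying* (A1) *with $|\Gamma_k(S_V)|\ge n\,(cM\Lambda_k)^k$.*

(ii) *There is a field satisfying* (A1′) *with $|\Gamma_k(S_V)|\ge n\,(cM\Lambda'_k)^k$.*

Hence the supremum of $(|\Gamma_k(S_V)|/|V|)^{1/k}$ over all $V$ and all admissible fields has exact order $M\Lambda_k$ under (A1) and $M\Lambda_k'$ under (A1′). These orders differ precisely when $\nu+d\mu/2\le1$.

The fields in Theorem 4.1 depend on $k$. In the basic case, the exponent is also attained by one fixed stationary sequence.

**Theorem 4.2.** *There is a strictly stationary, centered and uncorrelated sequence with $|X_t|\le1$, $\mathrm EX_t^2=1/3$ and $\alpha(r)\le e^{-r}$ such that all limits $\overline\Gamma_k=\lim_{n\to\infty}n^{-1}\Gamma_k(X_1+\dots+X_n)$ exist and*

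$$\limsup_{k\to\infty}\frac{\log|\overline\Gamma_k|}{k\log k}=\frac32 .$$

For this bounded sequence, the series $\sum_k\overline\Gamma_kz^k/k!$ diverges at every $z\neq0$.

## 5. Deviation inequalities

We use the following lemma of Bentkus and Rudzkis (1980); see also Lemma 2.4 in Saulis and Statulevičius (1991). If $\gamma\ge0$ and a centered variable $S$ satisfies

$$|\Gamma_k(S)|\le(k!/2)^{1+\gamma}\sigma^2B^{k-2},\qquad k\ge2, \tag{5.1}$$

then, for $x\ge0$,

$$P(S\ge x)\le\exp\Big(-\frac{x^2/2}{\sigma^2+B^{1/(1+\gamma)}x^{(1+2\gamma)/(1+\gamma)}}\Big). \tag{5.2}$$

**Corollary 5.1.** *Assume* (A1) *and fix $\gamma>d\mu/2$ with $\gamma\ge\kappa-1$. Alternatively, assume* (A1′) *and put $\gamma=\max\{d\mu/2,\kappa-1\}$. If $\sigma^2=\operatorname{var}S_V>0$, then $S_V$ satisfies (5.1) and (5.2) with $B=CM\max\{1,nM^2/\sigma^2\}$, where $C$ may also depend on $\gamma$.*

For $d=1$, Doukhan and Neumann (2007) proved (5.2) with $\gamma=\mu+\nu+1$.

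If the exact variance is not required, the far tail can be bounded through moments. For $p\ge2$, put

$$D_p=\begin{cases}p^{\kappa-1},&\text{if }\kappa>1,\\ (1+\log p)^d,&\text{if }\kappa=1,\\ 1,&\text{if }\kappa<1.\end{cases}$$

**Corollary 5.2.** *Under* (A1) *or* (A1′),

$$P\big(|S_V|>CM(\sqrt{nx}+xD_x)\big)\le e^{-x},\qquad x\ge2 .$$

*If $\kappa>1$, the term $xD_x=x^\kappa$ cannot be replaced by any function that is $o(x^\kappa)$.*

For strongly mixing or $\tau$-mixing sequences with $\kappa>1$, bounds of this type are due to Merlevède, Peligrad and Rio (2011). The same authors (2009) treated bounded, geometrically strongly mixing sequences. Corollary 5.2 requires information on polynomials only. We do not claim that its logarithm at $\kappa=1$ is optimal.

## 6. A moment inequality

The following inequality is the first step toward Theorem 3.1. Its proof removes gaps at all dyadic scales, an idea taken from the Cantor-type construction of Merlevède, Peligrad and Rio (2009, 2011). Blanchard, Carpentier and Zadorozhnyi (2023) use a multiscale decomposition for random fields. We recover the removed sites by averaging over shifts of the tiling.

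**Theorem 6.1.** *Under* (A1), *for all $p\ge2$ and all finite $V$,*

$$\|S_V\|_p\le CM\big(\sqrt{pn}+pD_p\big). \tag{6.1}$$

**Proof.** We may assume that $M=1$. Since $D_p$ is nondecreasing and $D_{2p}\le CD_p$, we may also assume that $p$ is an even integer.

(i) *Truncated generating functions.* For $\lambda>0$, let

$$F(A)=\sum_{j=0}^p\frac{\lambda^j|\mathrm ES_A^j|}{j!}\ \ge1,\qquad G(x)=\sum_{j=2}^p\frac{(\lambda xj^\nu)^j}{j!}.$$

For $j\ge2$, (A1) gives $|\mathrm ES_A^j|=|\operatorname{cov}(S_A^{j-1},S_A)|\le(|A|j^\nu)^j$. Hence

$$\log F(A)\le G(|A|). \tag{6.2}$$

Now let $\operatorname{dist}(A,B)\ge r\ge1$. For $u+v=j$, we have $|\operatorname{cov}(S_A^u,S_B^v)|\le|A|^u|B|^vj^{\nu j}\rho(r)$, and the covariance vanishes if $uv=0$. The binomial formula gives $F(A\cup B)\le F(A)F(B)+\rho(r)G(|A|+|B|)$. Since $F\ge1$,

$$\log F(A\cup B)\le\log F(A)+\log F(B)+\rho(r)G(|A|+|B|). \tag{6.3}$$

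The function $G(x)/x$ is increasing. Moreover, $j!\ge(j/e)^j$ implies

$$G(x)\le(\lambda x)^2\sum_{j=2}^pe^2j^{2\nu-2}2^{2-j}(2e\lambda xj^{\nu-1})^{j-2}\le C(\lambda x)^2e^{\varphi(x)}, \tag{6.4}$$

where $\varphi(x)=\max_{2\le j\le p}j\log^+(2e\lambda xj^{\nu-1})$.

(ii) *Choice of the gaps.* Put $x_i=2^{(i+1)d}$ and $\varphi_i=\varphi(x_i)$. We claim that

$$\sum_{i\ge0}2^{-i}\varphi_i^\mu\le C(\lambda D_p)^{1/d}. \tag{6.5}$$

Grouping the values of $j$ into the ranges $2^l\le j<2^{l+1}$, we find

$$\varphi_i^\mu\le\sum_{1\le l\le\log_2p}2^{(l+1)\mu}\big(\log^+(y_l2^{id})\big)^\mu,\qquad y_l=2^{d+\nu+1}e\lambda\,2^{l(\nu-1)}.$$

For every $y>0$, summation from the first $i$ with $y2^{id}>1$ shows that

$$\sum_{i\in\mathbb Z}2^{-i}\big(\log^+(y2^{id})\big)^\mu\le Cy^{1/d}.$$

The left side of (6.5) is therefore at most $C\lambda^{1/d}\sum_{1\le l\le\log_2p}2^{l(\kappa-1)/d}$. This proves the claim.

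Define $g_i=\lceil((\varphi_i+di)/a)^\mu\rceil$, so that $g_i\le1+C(i^\mu+\varphi_i^\mu)$. By (6.5), there are constants $i_0\in\mathbb N$ and $c_0>0$ such that

$$\sum_{i\ge i_0}2^{-i}g_i\le\frac1{2d}\qquad\text{whenever }\lambda\le c_0/D_p. \tag{6.6}$$

We consider only such $\lambda$. Then $\varphi_{i_0}\le C$ by (6.5), and (6.4) yields

$$\frac{G(x_{i_0})}{x_{i_0}}\le C\lambda^2,\qquad \rho(g_i)\frac{G(x_i)}{x_i}\le C\lambda^2(2/e)^{di}. \tag{6.7}$$

(iii) *Shifted tilings.* After a translation, $V\subset[0,2^I)^d$ for some $I\ge i_0$. Let $\Omega$ consist of all $t\in\mathbb Z^d$ whose coordinates satisfy

$$(t_l\bmod2^i)<2^i-g_i\qquad\text{for }1\le l\le d,\ i_0\le i\le I.$$

For $\tau\in\{0,\dots,2^I-1\}^d$, put $W_\tau=\{t\in V:t+\tau\in\Omega\}$. Call the cubes $2^iy-\tau+[0,2^i)^d$, $y\in\mathbb Z^d$, cells of level $i$. For $i_0\le i\le I$, points of $W_\tau$ in different cells of level $i$ are more than $g_i$ apart. The whole of $W_\tau$ lies in one cell of level $I+1$.

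Apply (6.2) to the part of $W_\tau$ in each cell of level $i_0$. Within each cell of level $i+1$, merge the at most $2^d$ parts of level $i$ one at a time, using (6.3). By (6.7) and the monotonicity of $G(x)/x$,

$$\log F(W_\tau)\le n\Big(\frac{G(x_{i_0})}{x_{i_0}}+2^d\sum_{i=i_0}^I\rho(g_i)\frac{G(x_i)}{x_i}\Big)\le C\lambda^2n .$$

Thus $\mathrm ES_{W_\tau}^p\le p!\,\lambda^{-p}\exp(C\lambda^2n)$. With $\lambda=\min\{\sqrt{p/n},c_0/D_p\}$, this gives $\|S_{W_\tau}\|_p\le C(\sqrt{pn}+pD_p)$.

The set $\Omega$ has period $2^I$ in each coordinate, and its density $\theta$ is at least $1/2$ by (6.6). Every $t\in V$ lies in $W_\tau$ for exactly $\theta2^{Id}$ shifts. Consequently, $S_V=\theta^{-1}2^{-Id}\sum_\tau S_{W_\tau}$, and Minkowski's inequality proves (6.1). □

## 7. Proofs of the lemmas and the main theorems

We use the inequality of Davydov (1968) in the form $|\operatorname{cov}(U,W)|\le C\alpha^{1/2}\|U\|_4\|W\|_4$, where $\alpha$ is the strong mixing coefficient of $\sigma(U)$ and $\sigma(W)$. The next lemma handles interlaced index sets on the line.

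**Lemma 7.1.** *Let $W_1,\dots,W_l$ be random variables with moments of all orders and let $c_1,\dots,c_l>0$. Write $W_I=\prod_{i\in I}W_i$ and $c_I=\prod_{i\in I}c_i$. Suppose that $|\mathrm EW_I|\le c_I$ for all $I$, and that $|\operatorname{cov}(W_I,W_{I'})|\le\varepsilon c_Ic_{I'}$ whenever $\max I<\min I'$. Then $|\operatorname{cov}(W_I,W_{I'})|\le2l\varepsilon c_Ic_{I'}$ for all disjoint $I$ and $I'$.*

**Proof.** Splitting off the first factor repeatedly gives $|\mathrm EW_I-\prod_{i\in I}\mathrm EW_i|\le|I|\varepsilon c_I$. Apply this to $I$, $I'$ and $I\cup I'$. □

**Proof of Lemma 2.1.** (i) For even $q$, we have $\mathrm EX_t^q=\operatorname{cov}(X_t^{q-1},X_t)\le(Mq^\nu)^q$. Hence $\|X_t\|_q\le M(2q)^\nu$ for all $q\in\mathbb N$.

Fix two tuples as in (A1) and put $\theta=M(2q)^\nu$. The mean of a product of $j$ of the $q$ factors is at most $\theta^j$ in absolute value. For $r=0$, this bounds the covariance by $2\theta^q$. For $r\ge1$, sort the sites and group them into maximal runs belonging to the same tuple. Different runs are at distance at least $r$. Lemma 7.1, applied to the products over the runs, gives the bound $2q\theta^q\rho(r)\le(2\theta)^q\rho(r)$.

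(ii) Put $\theta=M(4q)^\nu$. A product of $j$ of the factors has $L^4$-norm at most $\theta^j$, which settles the case $r=0$. For $r\ge1$, Davydov's inequality, combined with Lemma 7.1 if $d=1$, gives the bound $Cq^{1+w/2}\theta^q\rho(r)^{1/2}$. □

**Proof of Theorem 3.1.** We take $M=1$ and fix $k\ge2$. With a constant $L\ge1$ to be chosen in step (ii), put

$$m=\lceil(Lk\log k)^\mu\rceil\ \text{ under (A1)},\qquad m=\lceil(Lk)^\mu\rceil\ \text{ under (A1′)},$$

and let $H=m^{d/2}+D_k$. Then $kH\le C\Lambda_k$ in the first case and $kH\le C\Lambda'_k$ in the second. It is therefore enough to prove

$$|\Gamma_k(S_V)|\le n\,C^kk!\,H^k. \tag{7.1}$$

Let $\mathcal I$ be the set of $y\in\mathbb Z^d$ for which the block $Q_y=my+[0,m)^d$ meets $V$. Then $|\mathcal I|\le n$. Write $Y_y=S_{V\cap Q_y}$ and $T_B=\sum_{y\in B}Y_y$.

A set of block indices is called $r$-connected if it is connected by steps of length at most $r$. By traversing a spanning tree, we see that an $r$-connected set with at most $s$ elements that contains $y$ is the range of a walk from $y$ with $2s$ such steps, pauses allowed. Hence

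$$\#\{E:\ E\text{ is }r\text{-connected},\ y\in E,\ |E|\le s\}\le(2r+1)^{2ds}. \tag{7.2}$$

(i) *Mixed moments of block sums.* Let $E\subset\mathcal I$ be nonempty and let $j_y\ge1$, $y\in E$, be integers with $J=\sum_yj_y\le k$. We claim that

$$\Big\|\prod_{y\in E}Y_y^{j_y}\Big\|_4\le\prod_{y\in E}(C_0Hj_y)^{j_y}, \tag{7.3}$$

where $C_0\ge1$ does not depend on $L$. By the weighted inequality of arithmetic and geometric means,

$$\prod_{y\in E}\Big(\frac{|Y_y|}{j_y}\Big)^{j_y}\le\Big(\frac1J\sum_{y\in E}|Y_y|\Big)^J .$$

The sum $\sum_y|Y_y|$ is the largest of the $2^{|E|}$ sums $\sum_y\pm Y_y$. Each of these extends over at most $Jm^d$ sites, and (A1) is unaffected by deterministic changes of sign. Theorem 6.1, together with Lemma 2.1(ii) in the mixing case, gives

$$\mathrm E\Big(\sum_{y\in E}|Y_y|\Big)^{4J}\le2^{J}\big(CJ(m^{d/2}+D_{4J})\big)^{4J}\le(C_0JH)^{4J}.$$

This proves (7.3).

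(ii) *Covariances of separated groups of blocks.* Put $\varepsilon_r=\exp(-3kr^{1/\mu})$. Suppose that the set in step (i) is split as $E=E'\cup E''$, with $\operatorname{dist}(E',E'')\ge r+1$ for an integer $r\ge1$. We claim that, for a suitable $L$,

$$\Big|\operatorname{cov}\Big(\prod_{y\in E'}Y_y^{j_y},\prod_{y\in E''}Y_y^{j_y}\Big)\Big|\le\varepsilon_r\prod_{y\in E}(C_0Hj_y)^{j_y}. \tag{7.4}$$

The two underlying sets of sites are more than $rm$ apart. Under (A1), expansion of the block sums bounds the covariance by $(m^dk^\nu)^k\rho(rm)$. The product on the right of (7.4) is at least one, so it suffices that

$$am^{1/\mu}\ge3k+k\log(m^dk^\nu).$$

The left side is at least $aLk\log k$ and the right side is at most $Ck(\log L+\log k)$. A large constant $L$ therefore works for all $k\ge2$.

Under (A1′), we use (7.3) and Davydov's inequality. If $d=1$, we also apply Lemma 7.1 to the maximal runs of blocks from $E'$ and from $E''$. This gives (7.4) with the factor $Ck(km^d)^{w/2}\rho(rm)^{1/2}$ in place of $\varepsilon_r$. That factor is at most $\varepsilon_r$ if

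$$\tfrac12am^{1/\mu}\ge3k+C(1+\log k+\log m).$$

Since $m^{1/\mu}\ge Lk$ and $\log m\le C(\log L+\log k)$, a large constant $L$ again works for all $k\ge2$.

(iii) *The generating function of at most $k$ blocks.* Define $\eta$ by $9^d2^{3^d}\eta=1/5$ and put $R=\eta/(2eC_0H)$. We work in the commutative algebra $\mathbb R[z]/(z^{k+1})$ with the submultiplicative norm

$$\Big\|\sum_{j=0}^kc_jz^j\Big\|=\sum_{j=0}^k|c_j|R^j .$$

Elements with constant term one are invertible. Their logarithms are defined by the usual series, which terminates, and turn products into sums. Let

$$\xi_y=\sum_{j=1}^k\frac{z^jY_y^j}{j!},\qquad\omega(E)=\mathrm E\prod_{y\in E}\xi_y,\qquad Z(B)=\sum_{E\subset B}\omega(E),$$

with $\omega(\varnothing)=1$. Then

$$Z(B)=\mathrm E\prod_{y\in B}(1+\xi_y)=\sum_{j=0}^k\frac{z^j\,\mathrm ET_B^j}{j!}.$$

Hence the coefficient of $z^k$ in $\log Z(B)$ is $\Gamma_k(T_B)/k!$.

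We have $\sum_{j\ge1}(C_0HRj)^j/j!\le\sum_{j\ge1}(\eta/2)^j\le\eta$. Only terms of total degree at most $k$ occur in the algebra, so (7.3) and (7.4) imply

$$\|\omega(E)\|\le\eta^{|E|},\qquad\|\omega(E'\cup E'')-\omega(E')\omega(E'')\|\le\varepsilon_r\eta^{|E'|+|E''|}, \tag{7.5}$$

the latter whenever $\operatorname{dist}(E',E'')\ge r+1$.

We now show by induction on $|B|$ that

$$\|Z(B)Z(B\setminus\{y\})^{-1}-1\|\le\tfrac12\qquad\text{for }y\in B\subset\mathcal I,\ |B|\le k. \tag{7.6}$$

Put $B_0=B\setminus\{y\}$. Remove elements from $B_0$ one at a time and use $\|(1+\delta)^{-1}\|\le2$ for $\|\delta\|\le1/2$. The induction hypothesis then gives

$$\|Z(B')Z(B_0)^{-1}\|\le2^{|B_0\setminus B'|}\qquad\text{for }B'\subset B_0. \tag{7.7}$$

For $|B|=1$, (7.7) is trivial, so the argument below also starts the induction.

Let $N(E_0)$ be the set of indices within distance one of $E_0$; it has at most $3^d|E_0|$ elements. Every $E\subset B$ containing $y$ is, in exactly one way, the union of a $1$-connected set $E_0\ni y$ and a subset of $B\setminus N(E_0)$. By (7.5),

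$$Z(B)-Z(B_0)=\sum_{E_0}\omega(E_0)Z(B\setminus N(E_0))+\Delta,\qquad\|\Delta\|\le\varepsilon_1(1+\eta)^k\le2^k\varepsilon_1,$$

where the sum runs over the $1$-connected sets $E_0\subset B$ containing $y$. Multiply by $Z(B_0)^{-1}$. By (7.2), (7.5) and (7.7), the left side of (7.6) is at most

$$\sum_{s\ge1}9^{ds}\eta^s2^{3^ds}+4^k\varepsilon_1=\frac14+(4e^{-3})^k\le\frac12 .$$

This completes the induction.

For $\|\delta\|\le1/2$, we have $\|\log(1+\delta)\|\le2\|\delta\|$. Thus (7.6) gives $\|\log Z(B)\|\le|B|$ and $\|Z(B)^{-1}\|\le2^{|B|}$ for $|B|\le k$. In particular,

$$|\Gamma_k(T_B)|\le k\,k!\,R^{-k}. \tag{7.8}$$

Suppose further that $B=B'\cup B''$ with $\operatorname{dist}(B',B'')\ge r+1$. Summing (7.5) over subsets gives $\|Z(B)-Z(B')Z(B'')\|\le2^k\varepsilon_r$. Therefore,

$$\|Z(B)Z(B')^{-1}Z(B'')^{-1}-1\|\le4^k\varepsilon_r\le\tfrac12 .$$

Taking logarithms, we obtain

$$|\Gamma_k(T_B)-\Gamma_k(T_{B'})-\Gamma_k(T_{B''})|\le2\cdot4^k\varepsilon_r\,k!\,R^{-k}. \tag{7.9}$$

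This is trivially true if $B'$ or $B''$ is empty.

(iv) *Summation over sets of blocks.* For $A\subset\mathcal I$, let $\Gamma^*(A)$ be the sum of the joint cumulants of $(Y_{y_1},\dots,Y_{y_k})$ over all tuples with $\{y_1,\dots,y_k\}=A$. It vanishes unless $1\le|A|\le k$. Multilinearity and Möbius inversion give

$$\Gamma_k(T_B)=\sum_{A\subset B}\Gamma^*(A),\qquad\Gamma^*(A)=\sum_{B\subset A}(-1)^{|A\setminus B|}\Gamma_k(T_B).$$

Let $1\le|A|\le k$. If $A$ is $1$-connected, we use (7.8) to get $|\Gamma^*(A)|\le k2^kk!R^{-k}$.

Otherwise, there is a unique $r\ge1$ such that $A$ is $(r+1)$-connected but not $r$-connected. Then $A=A'\cup A''$, with nonempty parts at distance at least $r+1$. Since $A''$ is nonempty,

$$\sum_{B\subset A}(-1)^{|A\setminus B|}\Gamma_k(T_{B\cap A'})=0.$$

The same holds with $A'$ and $A''$ interchanged. Hence (7.9) gives $|\Gamma^*(A)|\le2\cdot8^k\varepsilon_rk!R^{-k}$.

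Since $S_V=T_{\mathcal I}$, we conclude from (7.2) that

$$|\Gamma_k(S_V)|\le n\,k!\,R^{-k}\Big(k2^k9^{dk}+2\cdot8^k\sum_{r\ge1}\big[(2r+3)^{2d}e^{-3r^{1/\mu}}\big]^k\Big).$$

The last series is at most $\big(\sum_{r\ge1}(2r+3)^{2d}e^{-3r^{1/\mu}}\big)^k\le C^k$. As $R^{-1}=CH$, this proves (7.1). □

In the next two proofs, we use the following elementary fact several times. If the law of a pair of random elements is within total variation distance $\varepsilon$ of a product law, their strong mixing coefficient is at most $3\varepsilon$.

The main construction is a variant of the classical parity example of dependent variables whose proper subfamilies are independent. Parity constraints on signs of block sums were used by Bradley and Pruss (2009) for a counterexample to the central limit theorem.

**Proof of Theorem 4.1.** It suffices to attain each of the two terms of $\Lambda_k$, and of $\Lambda'_k$, separately. By rescaling, it also suffices to verify the assumptions with some constant $C$ in place of $M$.

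(i) *A row of linked blocks.* Let $m$ be odd. A *row* consists of $k$ adjacent cubes $Q_1,\dots,Q_k$ of side $m$, lined up along the first axis. Under $P_0$, let the sites of the row carry independent symmetric signs $\zeta_t$. Put $Y_i=\sum_{t\in Q_i}\zeta_t$ and $h_i=\operatorname{sign}Y_i$. For $|\delta|\le1$, define

$$dP_\delta=(1+\delta h_1\cdots h_k)\,dP_0 .$$

Since $\mathrm E_0h_i=0$, any family of signs that omits a whole cube has the same law under $P_\delta$ as under $P_0$.

The sum $T=Y_1+\dots+Y_k$ therefore has the same moments of order less than $k$ under both laws. In $\mathrm E_0(h_1\cdots h_kT^k)$, only the term $k!\,Y_1\cdots Y_k$ of $T^k$ contributes. Consequently,

$$\Gamma_k^{P_\delta}(T)=\Gamma_k^{P_0}(T)+\delta\,k!\,(\mathrm E_0|Y_1|)^k. \tag{7.10}$$

By Hölder's inequality,

$$\mathrm E_0|Y_1|\ge(\mathrm E_0Y_1^2)^{3/2}(\mathrm E_0Y_1^4)^{-1/2}\ge(m^d/3)^{1/2}.$$

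Given $|\delta|$, choose its sign so that the two terms in (7.10) do not cancel.

A cube $V$ of side at least $km$ contains at least $2^{-d}n/(km^d)$ disjoint rows. Let $X$ consist of independent samples from $P_\delta$ on these rows, and put $X_t=0$ elsewhere. Then

$$|\Gamma_k(S_V)|\ge\frac{n}{2^dkm^d}\,|\delta|\,k!\,(m^d/3)^{k/2}. \tag{7.11}$$

The restrictions of $X$ to sets $A$ and $B$ with $\operatorname{dist}(A,B)\ge2m$ are independent. It is enough to check this in one row. If $A\cup B$ omits a cube, the signs concerned are independent. Otherwise, each cube meets exactly one of $A$ and $B$, and adjacent cubes meet the same one. In that case, the row meets only one of the two sets.

(ii) *The first term under* (A1′). Let $m$ be the smallest odd integer not less than $k^\mu$, and take $|\delta|=\rho(2m)/3\ge c^k$. Suppose that $1\le\operatorname{dist}(A,B)<2m$. Replacing $P_\delta$ by $P_0$ in the rows that meet both sets makes the two restrictions independent.

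There are at most $|A|$ such rows, so $\alpha(A,B)\le3|A||\delta|=|A|\rho(2m)$. For the two half-lines in dimension one, there is at most one such row, so $\alpha(r)\le\rho(2m)$. Thus (A1′) holds, and (7.11) is at least $n(ck^{1+d\mu/2})^k$.

(iii) *The first term under* (A1). Write $\zeta_A=\prod_{t\in A}\zeta_t$. For $t\in Q_1$, monotonicity of $h_1$ gives $\mathrm E_0(h_1\zeta_t\mid\zeta_s,s\ne t)\ge0$. Hence, for $t\in A\subset Q_1$,

$$|\mathrm E_0h_1\zeta_A|\le\mathrm E_0h_1\zeta_t=m^{-d}\,\mathrm E_0|Y_1|\le m^{-d/2}.$$

For $A=\varnothing$, the left side is zero. It follows that, for every nonempty finite set $A$ of sites,

$$\Big|\mathrm E\prod_{t\in A}X_t\Big|\le|\delta|\,m^{-dk/2}. \tag{7.12}$$

Define $\vartheta$ by $a4^{1/\mu}\vartheta=d\mu/2$, and let $m$ be the smallest odd integer not less than $(\vartheta k\log k)^\mu$. Then

$$a(2m)^{1/\mu}\le\tfrac12d\mu\,k\log k+C,\qquad m^{dk/2}\ge c^kk^{d\mu k/2}.$$

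We can therefore take $|\delta|=\min\{1,m^{dk/2}\rho(2m)\}\ge c^k$. With this choice, (7.12) is at most $\rho(2m)$.

Consider the covariance in (2.1). It vanishes for $r\ge2m$ and is at most one in absolute value for $r=0$. For $1\le r<2m$, we may assume that all sites lie in the rows. Cancelling squares leaves products over two disjoint sets. The covariance vanishes if one of these sets is empty; otherwise, (7.12) bounds it by $2\rho(2m)$. Thus (A1) holds with $M=2$, and (7.11) is at least $n\big(ck(k\log k)^{d\mu/2}\big)^k$.

(iv) *The second term.* Let $m=\lceil k^\mu\rceil$ and $b=e^{-2k}\rho(m)\ge c^k$. Place at least $2^{-d}n/m^d$ disjoint cubes of side $m$ in $V$. To each cube, attach an independent Bernoulli variable $\beta$ with mean $b$, and put $X_t=k^\nu(\beta-b)$ throughout that cube. Let $X_t=0$ elsewhere. Since $k^{\nu q}e^{-k}\le(Cq^\nu)^q$,

$$\mathrm E|X_t|^q\le2k^{\nu q}b\le(Cq^\nu)^q\rho(m).$$

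Restrictions to sets at distance at least $m$ are independent. At smaller distances, Hölder's inequality bounds the covariance in (2.1) by $2\max_t\mathrm E|X_t|^q$. This gives (A1).

Setting $\beta=0$ in the cubes that meet both $A$ and $B$ shows that $\alpha(A,B)\le3|A|b\le|A|\rho(m)$. For half-lines in dimension one, the factor $|A|$ is absent. Hence (A1′) holds as well.

With $\mathsf S(k,j)$ denoting the Stirling numbers of the second kind,

$$\Gamma_k(\beta)=\sum_{j=1}^k(-1)^{j-1}(j-1)!\,\mathsf S(k,j)\,b^j .$$

Since $(j-1)!\,\mathsf S(k,j)\le j^k\le e^{k(j-1)}$ and $b\le e^{-2k}$, the terms with $j\ge2$ contribute at most $b/2$ in absolute value. Therefore,

$$\Gamma_k(S_V)\ge\frac{n}{2^dm^d}(m^dk^\nu)^k\,\frac b2\ge n(ck^\kappa)^k .\qquad\square$$

**Proof of Theorem 4.2.** (i) *One stationary layer.* Fix an odd integer $k\ge3$ and $\delta\in\{-1,1\}$. We use the rows of the preceding proof with $d=1$ and $m=k$, so that a row has length $k^2$.

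Let $(U_x)_{x\in\mathbb Z}$ be independent Bernoulli variables with mean $b=e^{-3k}/(6k^2)$. Call the row $I_x=\{x,\dots,x+k^2-1\}$ *active* if $U_x=1$ and $U_y=0$ for all other $y\in I_x$. Active rows are disjoint, and each row is active with probability $\pi=b(1-b)^{k^2-1}\ge b/2$. Given $U$, fill the active rows with independent samples from $P_\delta$ and all remaining sites with independent symmetric signs. The resulting sequence $(\zeta_t)$ is strictly stationary.

Consider the past $(\zeta_t)_{t\le0}$ and the future $(\zeta_t)_{t\ge r}$. First let $r\ge2k$. A row with a whole block in the gap $(0,r)$ produces independent symmetric signs outside the gap, whether or not it is active. Every row that meets both sides is of this kind. Any other row has all its blocks meeting the same side, so it lies in $(-\infty,k-1]$ or in $[k+1,\infty)$. Given $U$, past and future are therefore independent, with laws determined by $(U_y)_{y<k}$ and $(U_y)_{y>k}$, respectively. Hence they are also unconditionally independent.

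Now let $r<2k$. Replacing $U_y$ by zero for $1-k^2\le y\le r-1$ makes past and future independent. This changes the law by at most $2k^2b=e^{-3k}/3$ in total variation.

(ii) *Cumulants of a layer.* Any family of fewer than $k$ of the $\zeta_t$ consists of independent symmetric signs. Thus

$$\Gamma_j(\zeta_1+\dots+\zeta_n)=n\Gamma_j(\zeta_0),\qquad j<k.$$

Given $U$, a mixed moment of order $k$ differs from its value for independent signs only if there is one site in each block of an active row. The difference is then $\delta(\mathrm E_0|Y_1|/k)^k$. Each row admits $k!\,k^k$ such ordered tuples, and only boundedly many rows cross the ends of $\{1,\dots,n\}$. It follows that

$$\lim_{n\to\infty}n^{-1}\Gamma_k(\zeta_1+\dots+\zeta_n)=\Gamma_k(\zeta_0)+\delta\pi\,k!\,(\mathrm E_0|Y_1|)^k. \tag{7.13}$$

The corresponding limits exist for all orders, because the layer is stationary, bounded and finitely dependent.

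(iii) *Superposition.* Take independent layers $\zeta^{(l)}$, $l\ge1$, with $k_l=3^{l^2}$ and signs $\delta_l$. Put

$$X_t=\sum_{l\ge1}2^{-l}\zeta^{(l)}_t .$$

This sequence is strictly stationary, centered and uncorrelated, with $|X_t|\le1$ and variance $1/3$. Carrying out the replacement from step (i) in every layer with $2k_l>r$, we obtain

$$\alpha(r)\le\sum_{l:\,2k_l>r}e^{-3k_l}\le e^{-r}.$$

Cumulants add over the layers. At any fixed order, all but finitely many layers have the cumulants of independent signs. Hence all limits $\overline\Gamma_k$ exist.

For $k=k_l$, (7.13) shows that $\overline\Gamma_k$ is the sum of $\delta_l2^{-lk}\pi k!(\mathrm E_0|Y_1|)^k$ and a quantity that depends on the signs only through $\delta_1,\dots,\delta_{l-1}$. Choose the $\delta_l$ successively so that these two terms do not cancel. Then

$$|\overline\Gamma_{k}|\ge2^{-lk}\,\frac{e^{-3k}}{12k^2}\,k!\,(k/3)^{k/2},\qquad k=k_l .$$

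Since $l=o(\log k_l)$, the upper limit in the theorem is at least $3/2$. By Theorem 3.1(ii), it is at most $3/2$. □

**Proof of Corollary 5.1.** By Theorem 3.1 and the choice of $\gamma$, we have $|\Gamma_k(S_V)|\le n(C_1M)^k(k!)^{1+\gamma}$ for some $C_1\ge1$. For $k\ge3$, this implies (5.1) with

$$B=2^{1+\gamma}C_1^3M\max\{1,nM^2/\sigma^2\}.$$

For $k=2$, (5.1) is an equality. □

**Proof of Corollary 5.2.** The inequality follows from Lemma 2.1(ii), Theorem 6.1 with $p=x$ and Markov's inequality.

For the last assertion, take the rescaled field from step (iv) of the proof of Theorem 4.1, with $V$ a single cube of side $\lceil k^\mu\rceil$. Then $P(S_V\ge cMk^\kappa)\ge b\ge e^{-C_2k}$ for some $C_2\ge1$. Put $x=2C_2k$. Since $\kappa>1$ and $\kappa\ge d\mu$,

$$\sqrt{nx}=O(k^{(1+d\mu)/2})=o(k^\kappa).$$

If $x^\kappa$ could be replaced by a function that is $o(x^\kappa)$, we would obtain $e^{-C_2k}\le e^{-2C_2k}$ for large $k$, a contradiction. □
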